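\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Dirichlet algebras without analytic structure]
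{Oka--Stolzenberg criterion and Dirichlet algebras\\
without analytic structure in \texorpdfstring{$\C^2$}{C^2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Dirichlet algebra whose spectrum is larger than its Shilov
boundary. Wermer proved in 1960 that every nontrivial Gleason part of $A$
is an analytic disc, and asked whether all parts of $A$ can be trivial. We
show that they can. There is a compact subset $X$ of the unit sphere in
$\C^2$ such that the polynomial hull of $X$ contains the origin, $P(X)$ is
a Dirichlet algebra on $X$, and every Gleason part is a point. The
exponentials are dense in $P(X)$, which answers a question of Dales and
Feinstein. These properties are typical: the complement of a generic
pseudoconvex Runge open set in $\C^2$ cuts out such an algebra on every
sphere centred at one of its points. The proofs use a form of the
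Oka--Stolzenberg criterion in which the moving hypersurfaces are embedded
complex lines, together with the theorems of Walsh--Lebesgue, Oka--Weil
and Baire. As an application we obtain the same phenomenon for polynomials
with exponents in a convex cone.
\end{abstract}
\maketitle

\section{Introduction}

By the Oka--Weil theorem, the uniform closure $P(X)$ of the polynomials on
a compact set $X\subset\C^n$ contains every function that is holomorphic
near the polynomial hull
\[
 \widehat X=\bigl\{z\in\C^n:\ |p(z)|\le\|p\|_X\ \text{for every
 polynomial }p\bigr\}.
\]
Gelfand theory identifies $\widehat X$ with the spectrum of $P(X)$, and
the criterion of Oka and Stolzenberg \cite[(1.2)]{Stolz} describes it
geometrically: a point is outside $\widehat X$ exactly when some algebraic
hypersurface through it can be pushed to infinity in the complement of
$X$. Van and Chi \cite{VC} recently extended both theorems to many rings
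of polynomials with restricted exponents, and showed that there too the
decisive question is whether the spectrum is larger than the given set.
The present paper is concerned with what the additional part of the
spectrum has to contain. We sharpen the Oka--Stolzenberg criterion in
$\C^2$ and use it to solve a problem posed by Wermer in 1960.

Let $A$ be a uniform algebra on a compact space $X$; we regard its
elements as functions on its spectrum. The algebra is \emph{Dirichlet on
$X$} if the real parts of its elements are dense in the space $C_\R(X)$ of
real continuous functions, and then $X$ is its Shilov boundary. Two points
$x,y$ of the spectrum lie in the same \emph{Gleason part} if
\begin{equation}\label{eq:part}
 \sup\bigl\{|f(y)|:\ f\in A,\ \|f\|_X\le1,\ f(x)=0\bigr\}<1,
\end{equation}
and a part is \emph{trivial} if it is a single point. By the Schwarz lemma
an analytic disc in the spectrum lies in one part. We say that $A$ has
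\emph{dense exponentials} if $\{e^h:h\in A\}$ is dense in $A$.

Wermer \cite{W60} proved that every nontrivial part of a Dirichlet algebra
is an analytic disc. His theorem does not produce a nontrivial part, and
he asked \cite[p.~381, (b)]{W60}:
\begin{quote}
If $A$ is Dirichlet on $X$ and $X$ is a proper subset of the spectrum of
$A$, can every Gleason part be trivial?
\end{quote}
Without the Dirichlet condition, analytic structure may be absent.
Stolzenberg \cite{StolzHull} found a set $X\subset\C^2$ with
$\widehat X\ne X$ such that $\widehat X$ contains no analytic disc, and
further examples are due to Wermer \cite{W82} and to Duval and Levenberg
\cite{DL}. Cole \cite{Cole} constructed uniform algebras with proper
Shilov boundary and only trivial parts, and Cole, Ghosh and Izzo
\cite{CGI} obtained one of the form $P(X)$ with $X\subset\C^3$. Dales and
Feinstein \cite{DF} gave an algebra with proper Shilov boundary and dense
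invertible group, and asked whether an algebra with proper Shilov boundary
can even have dense exponentials.

The closest earlier results are those of Izzo \cite{Izzo}. He constructed
a Dirichlet algebra $P(X)\ne C(X)$ with dense exponentials, but its
spectrum is $X$ itself. He also answered Wermer's question with
``Dirichlet'' weakened to ``logmodular''. The question itself is recorded
as open in \cite[Question~1.2]{Izzo}, and by the account given there it is
the last of the five questions of \cite{W60} to remain so. Our first
result answers it, together with the question of Dales and Feinstein.

\begin{mainthm}\label{thmA}
There is a compact subset $X$ of the unit sphere in $\C^2$ such that
$0\in\widehat X$ and $P(X)$ is a Dirichlet algebra on $X$ with dense
exponentials. Every Gleason part of $P(X)$ is trivial, $P(X)$ has no
nonzero bounded point derivation, and $\widehat X$ contains no analytic
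disc.
\end{mainthm}

The dimension is the least possible, since $\widehat X\setminus X$ is open
when $X\subset\C$. We know of no earlier nontrivial hull in $\C^2$ all of
whose parts are trivial, Dirichlet or not.

We obtain Theorem~\ref{thmA} by showing that its conclusion is the typical
one. Call a closed set $M\subset\C^2$ \emph{polynomially concave} if
\[
 \widehat K\cap M=\varnothing\qquad\text{for every compact }K
 \text{ with }K\cap M=\varnothing .
\]
These are the complements of the pseudoconvex Runge open sets. They form a
compact metrizable space $\cM$ under local Hausdorff convergence
(Lemma~\ref{lem:space}).

\begin{mainthm}\label{thmB}
There is a dense $G_\delta$ subset $\cG$ of $\cM$ with the following
property. Let $M\in\cG$, let $B\subset\C^2$ be any closed ball that meets
$M$, and put $X=M\cap\partial B$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\widehat X=M\cap B$;
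\item $P(X)$ is a Dirichlet algebra on $X$;
\item $P(X)$ has dense exponentials;
\item every function holomorphic near $X$ extends holomorphically to a
neighbourhood of $\widehat X$, and so belongs to $P(X)$.
\end{enumerate}
\end{mainthm}

Statements (a) and (b) also hold when $M$ is a complex line, but (c)
excludes every analytic disc from $M$. Statement (d) says that the
conclusion of the Oka--Weil theorem holds on $X$, although $X$ is not
polynomially convex when $M$ meets the interior of $B$.

The main tool is a special class of hypersurfaces. We call an entire
function $F$ on $\C^2$ a \emph{coordinate} if $(G,F)$ is a holomorphic
automorphism of $\C^2$ for some entire function $G$. Its level sets are
properly embedded copies of $\C$.

\begin{mainthm}\label{thmC}
Let $K\subset\C^2$ be compact and let $a\in\C^2$. The following conditions
are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
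\item $a\notin\widehat K$.
\item There is a coordinate $F$ with $F(a)=0$ such that none of the curves
$\{F=t\}$, $t\ge0$, meets $K$.
\item There is a polynomially concave set $M$ which contains $a$, does not
meet $K$, and has the properties \textup{(a)--(d)} of Theorem~\ref{thmB}
for every closed ball that meets it.
\end{enumerate}
\end{mainthm}

The idea of the proofs is as follows. The curves in (ii) sweep out the set
\[
 H_F=F^{-1}\bigl([0,\infty)\bigr).
\]
They are copies of $\C$ and are separated by a function that is real on
$H_F$. For this reason the polynomials generate a Dirichlet algebra on the
intersection of $H_F$ with any sphere. This fails for general escaping
families of curves (Example~\ref{ex:annulus}). On the other hand, the sets
$H_F$ are dense in $\cM$, and they remain dense if we require a given
nonzero polynomial to have a logarithm on a prescribed bounded part of
$H_F$. Both properties, once an error is allowed, survive small
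perturbations of the set, while the analytic discs need not survive.

The ingredients have the following sources. Coordinates are supplied by
Anders\'en--Lempert theory \cite{AL,FR}, through a lemma of Forstneri\v c,
Globevnik and Rosay \cite{FGR}. Alarc\'on and Forstneri\v c \cite{AF} used
this theory in a similar way to foliate the ball by discs avoiding given
obstacles. The device of absorbing the zeros of a polynomial into a
polynomially convex set $\{\re g\le c\}$ is adapted from Duval and
Levenberg \cite{DL}. Patching along a real function is the argument behind
the Shilov--Bishop decomposition \cite[Chapter~II]{Gam}, and the use of
roots to separate parts is Cole's \cite{Cole}.

Section~\ref{sec:coord} treats coordinates and the Dirichlet property, and
Section~\ref{sec:concave} the space $\cM$. Theorems~\ref{thmB}
and~\ref{thmC} are proved in Section~\ref{sec:generic}. In
Section~\ref{sec:applications} we deduce Theorem~\ref{thmA}, transfer it
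to the rings studied in \cite{Sig,VC}, and state a question that remains
(Remark~\ref{rem:open}).

\section{Coordinates and Dirichlet algebras on spheres}\label{sec:coord}

A \emph{ball} is always a closed Euclidean ball of positive radius in
$\C^2$, and $B_j=\{|z|\le j\}$. Entire functions are locally uniform
limits of polynomials. Hence automorphisms preserve polynomial convexity,
and
\begin{equation}\label{eq:image}
 F(\widehat K)\subset\widehat{F(K)}
\end{equation}
for $F$ entire and $K$ compact. The hull of a planar compact set is its
union with the bounded components of its complement, and it lies in the
convex hull. We also recall that adding finitely many points to a
polynomially convex compact set leaves it polynomially convex.

Besides the Oka--Weil theorem \cite[Chapter~1]{Stout} we use two known
results.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item (\cite[Section~2]{FGR}, based on \cite{AL,FR}.) Let $L\subset\C^2$
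be compact and polynomially convex, let $a,b\in\C^2\setminus L$, and let
$\eta>0$. There is a holomorphic automorphism $\Theta$ of $\C^2$ with
$\Theta(a)=b$ and $|\Theta(z)-z|\le\eta$ for $z\in L$.
\item (Walsh--Lebesgue; see \cite[Chapter~II]{Gam}.) If $D\subset\C$ is
compact and $\C\setminus D$ is connected, then the real parts of
polynomials are dense in $C_\R(\partial D)$.
\end{enumerate}

\begin{proposition}\label{prop:coord}
Let $K\subset\C^2$ be compact and let $E$ be a finite set disjoint from
$\widehat K$. There is a coordinate $F$ such that $F=0$ on $E$ and
$\re F<0$ on $K$.
\end{proposition}

\begin{proof}
We may assume that $K=\widehat K$ and that $E$ consists of $m\ge1$
distinct points $a_1,\ldots,a_m$. Choose $R>0$ with
$K\cup E\subset\{|z|\le R\}$, put $b_k=(k,R+1)$, and let
$0<\eta<1/(2m)$. We construct automorphisms
$\Psi_0=\mathrm{id},\Psi_1,\ldots,\Psi_m$ such that
\[
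 |\Psi_k(z)-z|\le k\eta\quad\bigl(z\in K\cup\{a_{k+1},\ldots,a_m\}\bigr),
 \qquad |\Psi_k(a_i)-b_i|\le k\eta\quad(i\le k).
\]
Given $\Psi_{k-1}$, consider the polynomially convex set
$L=\Psi_{k-1}\bigl(K\cup(E\setminus\{a_k\})\bigr)$. It does not contain
$\Psi_{k-1}(a_k)$. Nor does it contain $b_k$, whose distance from
$K\cup E$ and from the other points $b_i$ is at least $1$. By (F1) there
is an automorphism $\Theta$ that sends $\Psi_{k-1}(a_k)$ to $b_k$ and
moves the points of $L$ by at most $\eta$. We put
$\Psi_k=\Theta\circ\Psi_{k-1}$.

Write $\Psi_m=(G,F_1)$. Since $|G(a_i)-i|\le m\eta<1/2$, the numbers
$G(a_i)$ are distinct. Let $\ell$ be the polynomial of degree less than
$m$ with $\ell(G(a_i))=F_1(a_i)$ for all $i$. As $\eta\to0$, the nodes
tend to $1,\ldots,m$ and the values tend to $R+1$. By the Lagrange formula
we therefore have $\re\ell>R+\frac12$ on $\{|\zeta|\le R+1\}$ when $\eta$
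is small. The function $F=F_1-\ell(G)$ is a coordinate, because $(G,F)$ is
$\Psi_m$ followed by a shear, and it vanishes on $E$. On $K$ we have
$|G|<R+1$ and $|F_1|<R+\frac12$, so $\re F<0$ there.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $(G,F)$ be an automorphism of $\C^2$, let $B$ be a ball, and let
$w\in\C$. The set $D_w=G\bigl(B\cap\{F=w\}\bigr)\subset\C$ is compact, its
complement is connected, and
\[
 \partial D_w=G\bigl(\partial B\cap\{F=w\}\bigr).
\]
\end{lemma}

\begin{proof}
Compactness is clear. Let $c$ and $r$ be the centre and the radius of $B$,
and put $\lambda(\zeta)=(G,F)^{-1}(\zeta,w)$ and $\rho=|\lambda-c|^2$.
Then $D_w=\{\rho\le r^2\}$. Since $\Delta\rho=4|\lambda'|^2>0$, the
function $\rho$ has no local maximum. It follows that $\{\rho>r^2\}$ has
no bounded component, and that every point of $\{\rho=r^2\}$ is a boundary
point of $D_w$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
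Let $F$ be a coordinate and let $B$ be a ball. The real parts of
polynomials are dense in $C_\R(H_F\cap\partial B)$.
\end{proposition}

\begin{proof}
Let $(G,F)$ be an automorphism, put $Y=H_F\cap\partial B$, and let
$u\in C_\R(Y)$ and $\varepsilon>0$. The set $T=F(Y)$ is a compact subset
of $\R$. For $t\in T$, Lemma~\ref{lem:slice} shows that $G$ maps
$Y\cap\{F=t\}$ homeomorphically onto $\partial D_t$. By (F2) there is a
polynomial $p_t$ in one variable with
\[
 |u-\re p_t(G)|<\varepsilon\qquad\text{on }Y\cap\{F=t\}.
\]
The subset of $Y$ where this inequality fails is compact, and its image
under $F$ omits $t$. Hence the inequality holds on $Y\cap F^{-1}(I_t)$ for
some open interval $I_t\ni t$. Cover $T$ by $I_{t_1},\ldots,I_{t_s}$ and
choose a continuous partition of unity $\chi_1,\ldots,\chi_s$ on $T$
subordinate to this cover. The functions $\chi_i(F)$ are real and
nonnegative, so
\[
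 \Bigl|\,u-\re\sum_{i=1}^s\chi_i(F)\,p_{t_i}(G)\Bigr|
 \le\sum_{i=1}^s\chi_i(F)\,\bigl|u-\re p_{t_i}(G)\bigr|<\varepsilon
 \qquad\text{on }Y.
\]
By the Weierstrass theorem each $\chi_i$ is a uniform limit of polynomials
on $T$. Thus $\sum_i\chi_i(F)p_{t_i}(G)$ is a uniform limit on $Y$ of
entire functions, and hence of polynomials.
\end{proof}

\begin{example}\label{ex:annulus}
The hypothesis that $F$ is a coordinate cannot be dropped. Let
$F=z_1z_2-\frac14$. The curves $\{F=t\}$, $t\ge0$, escape to infinity, and
the first of them meets the unit sphere in the two circles on which
$|z_1|^2=(2\pm\sqrt3)/4$. A polynomial $p$ has the same mean over both
circles, namely the constant Laurent coefficient of
$p(\zeta,1/(4\zeta))$. Therefore $|z_1|^2$ is at distance at least
$\sqrt3/4$ from the real parts of polynomials on every set containing the
two circles.
\end{example}

\section{The space of polynomially concave sets}\label{sec:concave}

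We identify a closed set $M\subset\C^2$, possibly empty, with the compact
subset $M\cup\{\infty\}$ of the one-point compactification of $\C^2$. With
the Hausdorff metric the closed sets then form a compact metric space. A
base of its topology is given by the sets
\[
 \cN(K;V_1,\ldots,V_m)=\bigl\{M:\ M\cap K=\varnothing,\
 M\cap V_i\ne\varnothing\ \text{for }i=1,\ldots,m\bigr\},
\]
where $K\subset\C^2$ is compact, $m\ge0$, and the $V_i\subset\C^2$ are
open. If $M_k\to M$ and $x_k\to x$ in $\C^2$, then
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $x_k\in M_k$ for all $k$ implies $x\in M$;
\item $\dist(x_k,M_k)\ge c$ for all $k$ implies $\dist(x,M)\ge c$.
\end{enumerate}
Here the distance to the empty set is $+\infty$.

\begin{lemma}\label{lem:space}
The space $\cM$ of polynomially concave sets is compact. If $F$ is a
coordinate, then $H_F\in\cM$, and $H_F\cap B$ is polynomially convex for
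every ball $B$.
\end{lemma}

\begin{proof}
Let $M_k\in\cM$ converge to $M$, and let $K$ be a compact set disjoint
from $M$. For some $\eta>0$ the closed $\eta$-neighbourhood $K_\eta$ of
$K$ misses $M$, and hence misses $M_k$ for large $k$. The hull of $K_\eta$
contains $\widehat K+v$ whenever $|v|\le\eta$. Thus $\dist(x,M_k)\ge\eta$
for $x\in\widehat K$ and large $k$, and (T2) gives
$\widehat K\cap M=\varnothing$. So $\cM$ is closed, and therefore compact.

If a compact set $K$ misses $H_F$, then the ray $[0,\infty)$ lies in the
unbounded component of $\C\setminus F(K)$, and \eqref{eq:image} shows that
$\widehat K$ misses $H_F$. The last assertion also follows from
\eqref{eq:image}, since $B$ and all compact subsets of the ray are
polynomially convex.
\end{proof}

The next proposition says that the sets $H_F$ are dense in $\cM$, with
enough freedom left to give a polynomial a logarithm. The set $L$ in its
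proof is modelled on the construction in \cite{DL}.

\begin{proposition}\label{prop:log}
Let $\cN$ be a nonempty open subset of $\cM$, let $f$ be a polynomial that
is not identically zero, and let $B$ be a ball. There is a coordinate $F$
such that $H_F\in\cN$ and $f$ has a holomorphic logarithm in a
neighbourhood of $H_F\cap B$.
\end{proposition}

\begin{proof}
We may assume that $\cN=\cM\cap\cN(K;V_1,\ldots,V_m)$ and, enlarging $B$,
that $K\subset B$. Any member of $\cN$ meets each $V_i$ and misses
$\widehat K$, so the open sets $V_i\setminus\widehat K$ are nonempty.
Choose in each of them a point at which $f\ne0$, and let $E$ be the set of
these points. Let $h$ be a polynomial with $fe^h=1$ on $E$.
Proposition~\ref{prop:coord} gives an entire function $F_0$ with $F_0=0$
on $E$ and $\re F_0<0$ on $K$. For a large integer $N$ the function
\[
 g=f\,e^{h+NF_0}
\]
satisfies $g=1$ on $E$ and $|g|\le\frac12$ on $K$. The compact set
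\[
 L=\bigl\{z\in B:\ \re g(z)\le\tfrac12\bigr\}
\]
contains $K$, misses $E$, and is polynomially convex by \eqref{eq:image}.
A second application of Proposition~\ref{prop:coord} gives a coordinate
$F$ with $F=0$ on $E$ and $\re F<0$ on $L$. Then $H_F$ contains $E$ and
misses $L$, so $H_F\in\cN$. Moreover $H_F\cap B$ lies in the open set
$\{\re g>\frac12\}$. On this set $\log g-h-NF_0$, with the principal
branch of the logarithm, is a holomorphic logarithm of $f$.
\end{proof}

\section{Generic polynomially concave sets}\label{sec:generic}

Let $j\ge1$ be an integer, let $u$ be a real continuous function on
$\C^2$, and let $f$ be a polynomial that is not identically zero. We
define three subsets of $\cM$.
\begin{itemize}
\item $M\in\cU(u,j)$ if for every ball $B$ with centre in $B_j$ and radius
in $[1/j,j]$ there is a polynomial $q$ with $|u-\re q|<1/j$ on
$M\cap\partial B$.
\item $M\in\cV(j)$ if there is a coordinate $F$ with $\re F>0$ on
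$M\cap B_j$ and $\re F<0$ on $\{z\in B_j:\ \dist(z,M)\ge1/j\}$.
\item $M\in\cW(f,j)$ if there is a polynomial $h$ with $|f-e^h|<1/j$ on
$M\cap B_j$.
\end{itemize}

\begin{lemma}\label{lem:opendense}
The sets $\cU(u,j)$, $\cV(j)$ and $\cW(f,j)$ are open and dense in $\cM$.
\end{lemma}

\begin{proof}
\emph{The set $\cU(u,j)$.} It contains every $H_F$ by
Proposition~\ref{prop:dirichlet}, so it is dense by
Proposition~\ref{prop:log}. Suppose that $M_k\to M\in\cU(u,j)$ and that
for each $k$ the defining condition fails for $M_k$ and some ball
$B^{(k)}$. After passing to a subsequence, the centres and radii of the
$B^{(k)}$ converge to those of a ball $B$ of the same family. Let $q$ be a
polynomial with $|u-\re q|<1/j$ on $M\cap\partial B$. There are points
$x_k\in M_k\cap\partial B^{(k)}$ at which $|u-\re q|\ge1/j$. By (T1) a
limit point of $(x_k)$ lies in $M\cap\partial B$, which is a
contradiction. Hence $\cU(u,j)$ is open.

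\emph{The set $\cV(j)$.} Let $M_k\to M\in\cV(j)$, and let $F$ be a
coordinate as in the definition for $M$. If $F$ fails for infinitely many
$M_k$, then along a subsequence there are convergent points $x_k\in B_j$
such that either $x_k\in M_k$ and $\re F(x_k)\le0$ for all $k$, or
$\dist(x_k,M_k)\ge1/j$ and $\re F(x_k)\ge0$ for all $k$. By (T1) or (T2)
their limit contradicts the choice of $F$. Hence $\cV(j)$ is open.

To prove density, let $M\in\cM\cap\cN(K;V_1,\ldots,V_m)$. The compact set
\[
 K'=K\cup\bigl\{z\in B_j:\ \dist(z,M)\ge1/(2j)\bigr\}
\]
misses $M$, and so does its hull. Choose a finite set $E\subset M$ that
meets every $V_i$ and such that each point of $M\cap B_{j+1}$ is at
distance less than $1/(2j)$ from $E$. Let $F$ be a coordinate with $F=0$
on $E$ and $\re F<0$ on $K'$. Then $H_F\in\cN(K;V_1,\ldots,V_m)$. Every
point of $B_j\setminus K'$ is at distance less than $1/j$ from
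$E\subset H_F$. Therefore $\{z\in B_j:\dist(z,H_F)\ge1/j\}\subset K'$, and
for small $\delta>0$ the coordinate $F+\delta$ shows that $H_F\in\cV(j)$.

\emph{The set $\cW(f,j)$.} For a fixed $h$ the defining condition says
that $M$ misses the compact set $B_j\cap\{|f-e^h|\ge1/j\}$. Hence
$\cW(f,j)$ is open. By Proposition~\ref{prop:log}, every nonempty open
subset of $\cM$ contains a set $H_F$ such that $f$ has a holomorphic
logarithm near $H_F\cap B_j$. This compact set is polynomially convex by
Lemma~\ref{lem:space}. The Oka--Weil theorem allows us to approximate the
logarithm on it by polynomials, and so $H_F\in\cW(f,j)$.
\end{proof}

For part (d) of Theorem~\ref{thmB} we need a version of the Hartogs
extension theorem. Much more general results of this kind are known
\cite[Chapter~5]{Stout}. For a coordinate the usual $\bar\partial$
argument \cite[Section~2.3]{Hor} suffices.

\begin{lemma}\label{lem:hartogs}
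Let $F$ be a coordinate, let $B$ be a ball, and put $\Omega=\{\re F>0\}$.
Let $f$ be holomorphic on an open set $U$ containing
$\partial B\cap\{\re F\ge0\}$. There is a function holomorphic near
$B\cap\Omega$ that equals $f$ near $\partial B\cap\Omega$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ with compact support in $U$ that equals
$1$ near $\partial B\cap\{\re F\ge0\}$, and extend $\chi f$ by zero. Put
$\omega=\bar\partial(\chi f)$ on $B\cap\Omega$ and $\omega=0$ on
$\Omega\setminus B$. This form vanishes near $\partial B\cap\Omega$, so it
is smooth and $\bar\partial$-closed on $\Omega$. Let $(G,F)$ be an
automorphism and use $(\zeta,w)=(G,F)$ as variables. Then
$\Omega=\C\times\{\re w>0\}$, and
$\omega=\omega_1\,d\bar\zeta+\omega_2\,d\bar w$ has bounded support. Let
\[
 v(\zeta,w)=\frac1\pi\int_\C\frac{\omega_1(\zeta-\xi,w)}{\xi}\,dA(\xi),
\]
where $dA$ is area measure. The function $v$ is smooth on $\Omega$. The
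Cauchy--Pompeiu formula and the identity
$\partial\omega_1/\partial\bar w=\partial\omega_2/\partial\bar\zeta$ give
$\bar\partial v=\omega$.

In particular $v$ is holomorphic on $\Omega\setminus B$. This open set is
connected: by Lemma~\ref{lem:slice} each of its points can be joined, with
$w$ fixed, to the connected subset where $|\zeta|>\|G\|_B$. Since $v=0$
for $|w|>\|F\|_B$, we get $v=0$ on $\Omega\setminus B$. As $v$ is also
holomorphic near $\partial B\cap\Omega$, it vanishes near this set. Thus
$\chi f-v$ is holomorphic in $\Omega\cap\operatorname{int}B$ and equals
$f$ near $\partial B\cap\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\cG$ be the intersection of all the sets $\cU(u,j)$, $\cV(j)$ and
$\cW(f,j)$, where $j\ge1$, $u$ is a polynomial with rational coefficients
in the four real variables, and $f$ is a nonzero polynomial with
coefficients in $\Q+i\Q$. By Lemmas~\ref{lem:space}
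and~\ref{lem:opendense} and Baire's theorem, $\cG$ is a dense $G_\delta$
subset of $\cM$. Let $M\in\cG$, let $B$ be a ball that meets $M$, and put
$X=M\cap\partial B$.

Let $K$ be a compact set disjoint from $M$. For large $j$ we have
$K\cup B\subset B_j$ and $\dist(\cdot,M)\ge1/j$ on $K$. Since
$M\in\cV(j)$, there is a coordinate $F$ with
\begin{equation}\label{eq:separate}
 \re F>0\ \text{on }M\cap B,\qquad \re F<0\ \text{on }K .
\end{equation}

(a) If $z\notin M$, we apply \eqref{eq:separate} with $K=\{z\}$, and
\eqref{eq:image} shows that $z$ is not in the hull of $M\cap B$. Hence
$M\cap B$ is polynomially convex, and $\widehat X\subset M\cap B$.
Conversely, let $x\in M\cap B$, and suppose that some polynomial $p$
satisfies $|p|<|p(x)|$ on $X$. Then
\[
 K=\bigl\{z\in\partial B:\ |p(z)|\ge|p(x)|\bigr\}
\]
is a compact set disjoint from $M$. Choose $F$ as in \eqref{eq:separate}.
By Lemma~\ref{lem:slice} and the maximum principle on the curve
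$\{F=F(x)\}$, there is a point $y\in\partial B$ with $F(y)=F(x)$ and
$|p(y)|\ge|p(x)|$. Then $y\in K$ and $\re F(y)>0$, which contradicts
\eqref{eq:separate}. Thus $X$ is nonempty and $x\in\widehat X$.

(b) For all large $j$ the ball $B$ has its centre in $B_j$ and its radius
in $[1/j,j]$. Since $M\in\cU(u,j)$, each of the countably many functions
$u$ is a uniform limit on $X$ of real parts of polynomials. These
functions are dense in $C_\R(X)$ by the Weierstrass theorem.

(c) For large $j$ we have $X\subset M\cap B_j$. Since $M\in\cW(f,j)$, each
of the countably many polynomials $f$ is a uniform limit on $X$ of
functions $e^h$ with $h$ a polynomial. These $f$ are dense in $P(X)$.

(d) Let $f$ be holomorphic on an open set $U\supset X$, and apply
\eqref{eq:separate} with $K=\partial B\setminus U$. Then
$\partial B\cap\{\re F\ge0\}\subset U$. By Lemma~\ref{lem:hartogs} there
is a function that equals $f$ near $X$ and is holomorphic near
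$B\cap\{\re F>0\}$, a set containing $M\cap B=\widehat X$. The Oka--Weil
theorem now gives $f\in P(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i)$\Rightarrow$(ii). This is Proposition~\ref{prop:coord} with $E=\{a\}$.

(ii)$\Rightarrow$(iii). Choose $\eta>0$ such that the closed
$\eta$-neighbourhood $K_\eta$ of $K$ misses $H_F$, and put
$V=\{|z-a|<\eta\}$. The open subset $\cM\cap\cN(K_\eta;V)$ of $\cM$
contains $H_F$, so it contains some $M'\in\cG$. Take $a'\in M'\cap V$. The
translate $M=M'+(a-a')$ contains $a$ and misses $K$. Polynomial concavity
and the properties (a)--(d) are invariant under translations.

(iii)$\Rightarrow$(i). This is the definition of polynomial concavity.
\end{proof}

\section{Applications: Gleason parts and polynomials with restricted
exponents}\label{sec:applications}

The following consequences of dense exponentials are known; see
\cite{Cole,DF,Izzo}. We prove them for completeness. Recall that a
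\emph{bounded point derivation} at $x\in\widehat X$ is a bounded linear
functional $D$ on $P(X)$ with $D(fg)=f(x)Dg+g(x)Df$.

\begin{proposition}\label{prop:parts}
Let $X\subset\C^n$ be compact and assume that $P(X)$ has dense
exponentials. Then
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every Gleason part of $P(X)$ is trivial, and $\widehat X$ contains
no analytic disc;
\item every bounded point derivation on $P(X)$ is zero;
\item $f(\widehat X)=f(X)$ for every $f\in P(X)$; in particular, the
rational hull of $X$ equals $\widehat X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x\ne y$ be points of $\widehat X$. Choose a polynomial $f$ with
$\|f\|_X<1$, $f(x)=0$ and $f(y)\ne0$, and choose $h_k\in P(X)$ with
$e^{h_k}\to f$. Fix an integer $m\ge1$ and put $g_k=e^{h_k/m}$. Then
$\|g_k\|_X\le1$ for large $k$, $g_k(x)\to0$, and
$|g_k(y)|\to|f(y)|^{1/m}$. The functions
\[
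 \frac{g_k-g_k(x)}{1+|g_k(x)|}
\]
show that the supremum in \eqref{eq:part} is at least $|f(y)|^{1/m}$.
Since $m$ is arbitrary, it equals $1$, and $x$ and $y$ lie in different
parts. By the Schwarz lemma every holomorphic map from a disc into
$\widehat X$ is then constant.

(2) Let $D$ be a bounded point derivation at $x$ and let $f\in P(X)$ with
$f(x)=0$. Choose $e^{h_k}\to f$ and put $g_k=e^{h_k/2}$. The sequence
$(g_k)$ is bounded and $g_k(x)\to0$, so $Df=\lim_k2g_k(x)\,Dg_k=0$. Since
also $D1=0$, we have $D=0$.

(3) Otherwise, after subtracting a constant, there are $f\in P(X)$,
$x\in\widehat X$ and $c>0$ with $f(x)=0$ and $|f|\ge c$ on $X$. If
$\|f-e^h\|_X<c/2$, then $|e^{-h(x)}|>2/c>\|e^{-h}\|_X$, which is
impossible for $x\in\widehat X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{thmC} with $a=0$ and with $K$ a single point different
from $0$. Let $M$ be the set given by (iii), and put
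$X=M\cap\partial B_1$. Then $0\in M\cap B_1=\widehat X$, and $P(X)$ is a
Dirichlet algebra on $X$ with dense exponentials. The remaining assertions
follow from Proposition~\ref{prop:parts}.
\end{proof}

We finally return to restricted exponents. Let $S\subset\R^n_+$ be compact
and convex with $0\in S$. As in \cite{Sig,VC}, let $\cP^S$ be the ring of
polynomials whose exponents lie in the cone $\R_+S$, and let
$\widehat X^S$ be the hull of $X$ with respect to this ring. The proof
below uses the good exponents of \cite{VC}, and the case of a single
monomial in their corona-type condition.

\begin{corollary}\label{cor:sparse}
Let $n\ge2$ and assume that $S$ has nonempty interior. There is a compact
set $X\subset(\C^*)^n$ such that $\widehat X^S$ is compact, is strictly
larger than $X$, and contains no analytic disc, while the uniform closure
of $\cP^S$ on $X$ is a Dirichlet algebra with spectrum $\widehat X^S$ that
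contains every function holomorphic near $X$.
\end{corollary}

\begin{proof}
Let $\beta\in\N^n$ be a multiple of an interior lattice point of $\R_+S$,
so large that $z^\beta$ and all the monomials $z_iz^\beta$ belong to
$\cP^S$. Let $X$ be the image of the set constructed in the proof of
Theorem~\ref{thmA} under the affine embedding
\[
 (z_1,z_2)\longmapsto(1+\varepsilon z_1,\,1+\varepsilon z_2,\,1,\ldots,1).
\]
For small $\varepsilon>0$ we have $X\subset(\C^*)^n$ and
$\|1-z^\beta\|_X<1$. By Theorems~\ref{thmA} and~\ref{thmB}(d) it suffices
to show that $\cP^S$ is dense in $P(X)$ and that
$\widehat X^S=\widehat X$.

Let $y\in\widehat X^S$. Then $|1-y^\beta|<1$, and therefore the
polynomials
\[
 s_{i,m}=z_iz^\beta\sum_{k=0}^m(1-z^\beta)^k\in\cP^S
\]
converge to $z_i$ uniformly on $X\cup\{y\}$ as $m\to\infty$. For every
polynomial $p$, the elements $p(s_{1,m},\ldots,s_{n,m})$ of $\cP^S$ thus
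converge to $p$ uniformly on $X\cup\{y\}$. This proves the density, and it
gives $|p(y)|\le\|p\|_X$. Hence $\widehat X^S\subset\widehat X$, and the
opposite inclusion is clear.
\end{proof}

\begin{remark}\label{rem:open}
By Proposition~\ref{prop:parts}(3), an element of our algebra without
zeros on the Shilov boundary is invertible. Izzo's logmodular algebra with
trivial parts \cite{Izzo} is different in this respect, since it is a root
extension of the disc algebra. We do not know whether a Dirichlet algebra
$A$ on $X$ must have a nontrivial part if some element of $A$ is
invertible in $C(X)$ but not in $A$. For $A=P(X)$ this asks whether
$\widehat X$ contains an analytic disc whenever it is larger than the
rational hull of $X$.
\end{remark}

\end{document}
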